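\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem*{rem}{Remark}
\newtheorem*{example}{Example}

\newcommand{\bd}{\partial}
\newcommand{\tb}{\partial_{\tau}}
\newcommand{\trb}{\partial_{\pitchfork}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\GG}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\ol}{\overline}
\newcommand{\sm}{\smallsetminus}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title{Foliation Cones as Tangent Cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cantwell and Conlon proved that the taut foliations of a sutured
$3$--manifold with holonomy only on the boundary leaves fill out
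finitely many convex, polyhedral cones in cohomology. We give a short
proof, valid for all sutured manifolds and all real classes. Following
Landry, Minsky and Taylor, we imbed the manifold in a twisted double.
By gluing and cutting closed $1$--forms, we then identify the foliation
cones with linear sections of the tangent cones, at a single point, to
Thurston's fibered cones of the double. No hyperbolic geometry,
pseudo-Anosov dynamics or branched surfaces are used.
\end{abstract}

\maketitle

\section{Introduction}

Thurston~\cite{Th} showed that, on a compact, oriented $3$--manifold,
the cohomology classes of closed, nonsingular $1$--forms transverse to
the boundary make up finitely many open, convex, polyhedral cones. The
rays in these cones that pass through lattice points come from
fibrations over the circle, and these fibrations are unique up to
isotopy by work of Waldhausen~\cite{Wa}. Cantwell and
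Conlon~\cite{CCcone} extended this picture to sutured manifolds, where
depth one foliations take the place of fibrations. Our purpose is to
give a short proof of their theorem.

Let $(M,\gamma)$ be a compact, connected, oriented, sutured
$3$--manifold~\cite{Ga}. Its transverse boundary $\trb M=\gamma$
consists of tori and annuli, its tangential boundary is
$\tb M=R=R_{+}\cup R_{-}$, and each annulus of $\gamma$ joins $R_{-}$
to $R_{+}$. Put $M_{0}=M\sm R$. Cohomology has real coefficients, and
we identify $H^{1}(M_{0})$ with $H^{1}(M)$.

A \emph{foliation of $M$} will be transversely oriented, smooth on
$M_{0}$ and tangent to a continuous plane field on $M$. It is to be
transverse to $\gamma$ and to have the components of $R$ as leaves,
with transverse orientation inward along $R_{-}$ and outward along
$R_{+}$. It is \emph{taut} if it induces no Reeb component on $\gamma$
and every leaf meets a closed transversal or a transverse arc from
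$R_{-}$ to $R_{+}$.

A foliation $\FF$ without holonomy in $M_{0}$ has a transverse
invariant measure $\nu$ there~\cite{Sa}. Locally, $\nu$ is the
increment of a continuous function which is constant on plaques and
strictly increasing across them. Thus $\nu$ can be integrated along
paths, and its periods give a class $[\nu]\in H^{1}(M)$. If $\FF$ is
taut, $[\nu]$ is called a \emph{foliated class} and the ray $[\FF]$
that it spans is a \emph{foliated ray}. The ray is \emph{proper} if
$\FF$ is a fibration or has depth one.

\begin{theorem}[Cantwell--Conlon]\label{main}
Suppose that $M$ admits a taut foliation without holonomy in $M_{0}$.
Then $H^{1}(M)$ contains a finite family of closed, convex, polyhedral
cones, with pairwise disjoint interiors, such that a ray is foliated if
and only if it lies in the interior of one of them. A foliated ray is
proper if and only if it is spanned by an integral class, and in that
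case it determines the foliation up to isotopy.
\end{theorem}

\begin{rem}
The vertex is disregarded when a ray is said to lie in the interior of
a cone. If $M$ is a \emph{product}, meaning that $M=S\times I$ with
$R_{-}=S\times\{0\}$ and $R_{+}=S\times\{1\}$, the only cone is
$H^{1}(M)$. In that case $\{0\}$ counts as the proper ray of the
product foliation.
\end{rem}

The original proof cuts $M$ along annuli and tori, puts the monodromy
of each piece in Handel--Miller form, and obtains a cone from
asymptotic cycles and a Markov partition. A comparison of laminations
on the leaves of different foliations shows that this cone is maximal,
and branched surfaces give finiteness. A corrected account appears
in~\cite{CCalmost}, the Handel--Miller theory being developed
in~\cite{CCF}.

For atoroidal $M$ with $\gamma=\emptyset$, Landry, Minsky and
Taylor~\cite[Theorem~7.1]{LMT} found a second proof, which is the
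closest to ours. They realize the foliation cones as pullbacks of
fibered cones of a twisted double of $M$. This strategy is theirs, as
is the device of twisting by a map that changes the sign of classes on
the boundary. They make the double hyperbolic and work with its
pseudo-Anosov suspension flows and a transverse surface theorem. The
untwisted double had been used earlier by Cantwell and
Conlon~\cite{CCnorm}, for classes $\xi$ such that both $\xi$ and $-\xi$
are foliated.

Our observation is that neither geometry nor dynamics is needed if
foliations are replaced by closed forms that are smooth on all of $M$
(Section~\ref{forms}). Such forms pull back under a folding map, and
this removes the annular sutures (Section~\ref{annuli}). They also glue
across a twisted double $N$, and a count of saddles cuts them apart
again (Section~\ref{double}). The outcome is a class
$\rho\in H^{1}(N)$ and a linear map $\sigma\colon H^{1}(M)\to H^{1}(N)$
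such that
\[
\xi\text{ is foliated}\iff
\rho+\epsilon\sigma(\xi)\text{ lies in a fibered cone for all small }
\epsilon>0 .
\]
Finiteness, convexity and polyhedrality all follow at once
(Section~\ref{cones}). Essential tori and annuli in $M$ and irrational
classes need no separate treatment. Unlike the earlier proofs, ours
does not attach a preferred flow to each cone.

Besides textbook facts about foliations~\cite{CaCo}, we quote
Thurston's theorem and the general position theorem of Roussarie and
Thurston. Both are also used in~\cite{CCcone}. The uniqueness up to
isotopy in Theorem~\ref{main} is an older result~\cite{CCiso,Wa}. It is
quoted in~\cite{CCcone}, and we quote it in the same way.

\section{Positive forms}\label{forms}

\begin{defn}
A smooth vector field $v$ on $M$ is \emph{sutured} if it is tangent to
$\gamma$, points strictly inward along $R_{-}$ and points strictly
outward along $R_{+}$. A smooth, closed $1$--form $\omega$ on $M$ is
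\emph{positive} if $\omega(v)>0$ everywhere for some sutured field $v$.
The set of classes of positive forms is denoted by
$\OO(M)\subseteq H^{1}(M)$.
\end{defn}

\begin{theorem}\label{dictionary}
If $M$ has a foliated class, then $\OO(M)$ is the set of all foliated
classes.
\end{theorem}

The proof consists of three lemmas. The first is an averaging argument
of a kind that goes back to Schwartzman~\cite{Sc}.

\begin{lemma}\label{smooth}
Let $\FF$ be a foliation of $M$, taut or not, with a transverse
invariant measure $\nu$ on $M_{0}$ as above. Then $[\nu]\in\OO(M)$.
\end{lemma}

\begin{proof}
A partition of unity gives a sutured field $v$ positively transverse to
$\FF$. Let $\phi_{t}$ be its local flow. For small $\delta>0$, delete
from $M$ the open collar of $R$ swept out in time $|t|<2\delta$. This
leaves a compact copy $M'\subseteq M_{0}$ of $M$ on which $v$ is
sutured, and it suffices to represent $[\nu]$ by a positive form on
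$M'$.

By compactness, the orbit segments
$J_{y}=\{\phi_{t}(y):0\le t\le\delta\}$, $y\in M'$, have $\nu$--measure
at least some $c>0$. Let $\alpha$ be a smooth, closed form representing
$[\nu]$. Then $\nu-\alpha$ has a continuous primitive $u$ on $M_{0}$.
Choose a smooth function $u'$ with $|u-u'|<c/2$. The form
$\alpha'=\alpha+du'$ has positive integral over every $J_{y}$. Hence
\[
\omega=\frac1\delta\int_{0}^{\delta}\phi_{t}^{*}\alpha'\,dt
\]
is a closed form on $M'$, in the required class, with
$\omega(v)(y)=\frac1\delta\int_{J_{y}}\alpha'>0$.
\end{proof}

\begin{lemma}\label{spin}
Every class in $\OO(M)$ is represented on $M_{0}$ by a closed,
nonsingular form whose kernel extends to a smooth foliation of $M$.
\end{lemma}

\begin{proof}
Let $\omega(v)>0$, with $v$ sutured. Use the flow time $t$ of $v$ as
coordinate on a collar of $R$, with $t=0$ on $R$. Let $b(t)\ge0$ be
smooth, equal to $1$ near $0$ and supported in the collar. The form
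$\theta=b(t)\,dt/|t|$ is exact on $M_{0}$, and $(\omega+\theta)(v)>0$.
Near $R$,
\[
|t|\,(\omega+\theta)=dt+|t|\,\omega .
\]
Since $t$ has one sign on each component of the collar, the right side
is smooth up to $R$, where it equals $dt$. So the kernel extends
smoothly, with the components of $R$ as correctly oriented leaves. It
is transverse to $v$, hence to $\gamma$.
\end{proof}

\begin{lemma}\label{taut}
Suppose that $R_{+}$ and $R_{-}$ are both empty or both nonempty. Then
every foliation $\FF$ of $M$ without holonomy in $M_{0}$ is taut. If
$\FF$ has a compact leaf in $M_{0}$, it fibers $M$ over a circle or an
interval.
\end{lemma}

\begin{proof}
The union of the compact leaves is closed by Haefliger's
theorem~\cite{Ha}, and it meets $M_{0}$ in an open set by Reeb
stability. So if one leaf in $M_{0}$ is compact, all are. They are then
the fibers of a bundle over a compact $1$--manifold, and $\FF$ is taut.

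Otherwise each leaf in $M_{0}$, being noncompact, meets a closed
transversal. Mutual accessibility by positive transversals is then an
equivalence relation on these leaves, with open classes. As $M_{0}$ is
connected, there is only one class. Thus transverse arcs join each
component of $R_{-}$ to each component of $R_{+}$.

Finally, the boundary circles of a Reeb component in $\gamma$ have
holonomy, so this component would be a whole annulus of $\gamma$. The
transverse orientation enters such an annulus along one boundary circle
and leaves along the other, which is impossible for a Reeb component.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{dictionary}]
A boundary leaf meets no closed transversal. The existence of a taut
foliation therefore implies that $R_{+}$ and $R_{-}$ are both empty or
both nonempty. A foliation defined by a closed form has no holonomy, so
Lemmas~\ref{spin} and~\ref{taut} show that every class in $\OO(M)$ is
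foliated. Lemma~\ref{smooth} gives the converse.
\end{proof}

By an \emph{open polyhedral cone} we mean the solution set of a finite,
possibly empty, system of strict, homogeneous linear inequalities with
rational coefficients. Our main task is to prove the following.

\begin{theorem}\label{poly}
If $R_{+}$ and $R_{-}$ are nonempty, then $\OO(M)$ is a disjoint union
of finitely many open polyhedral cones.
\end{theorem}

There is nothing to prove if $\OO(M)=\emptyset$. If $M=S\times I$ is a
product, then $\alpha+dt$ is positive for every closed form $\alpha$
pulled back from $S$, and $\OO(M)=H^{1}(M)$. In the next two sections
we therefore assume that
\begin{equation}\tag{$*$}
R_{+},\ R_{-}\text{ and }\OO(M)\text{ are nonempty, and }M
\text{ is not a product.}
\end{equation}

\begin{lemma}\label{inj}
Under these hypotheses, each component of $R$ is $\pi_{1}$--injective
in $M$ and is neither a disk nor a sphere.
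\end{lemma}

\begin{proof}
By Lemmas~\ref{spin} and~\ref{taut}, these components are leaves of a
smooth, taut foliation without holonomy in $M_{0}$. Leaves of taut
foliations are $\pi_{1}$--injective by Novikov's theorem
(see~\cite[Chapter~9]{CaCo} and~\cite[Section~2]{Ga}). A simply
connected boundary leaf would have compact leaves nearby, and $M$ would
be a product by Lemma~\ref{taut}.
\end{proof}

\section{Removing the annular sutures}\label{annuli}

The following theorem will be used once here and once in the next
section. See~\cite{Ro}, \cite[Theorem~4]{Th}
and~\cite[Section~9.5]{CaCo}. For disconnected surfaces, see
also~\cite[Section~2]{GY} and~\cite[Section~3]{Ya}.

\begin{theorem}[Roussarie--Thurston]\label{RT}
Let $\GG$ be a smooth, taut, transversely oriented foliation of a
compact, oriented $3$--manifold $Y$, each component of $\bd Y$ being a
leaf or transverse to $\GG$. Let $S\subset Y$ be a compact, orientable,
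properly imbedded surface with no disk or sphere components. Suppose
that $S$ is incompressible and boundary incompressible and that $\bd S$
lies in the boundary leaves. Then $S$ is isotopic to a surface each
component of which either lies in a leaf or is transverse to $\GG$
except at finitely many saddle tangencies.
\end{theorem}

We will apply the inverse ambient isotopy to $\GG$ and leave $S$ where
it is. This does not change the class of a form defining $\GG$.

Let $A$ be the union of the annuli in $\gamma$, and suppose that
$A\ne\emptyset$. Let $X\supset M$ be the double of $M$ along $A$. It is
a connected sutured manifold without annular sutures, $R_{\pm}(X)$
being the double of $R_{\pm}$.

We smooth the folding retraction $X\to M$ as follows. In a bicollar
$A\times(-1,1)$ it is given by $(a,s)\mapsto(a,|s|)$. Replace $|s|$ by
a smooth, even function $\lambda(s)$ that equals $s^{2}$ near $0$,
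equals $|s|$ for $|s|\ge1/2$, and has $\lambda'(s)>0$ for $s>0$. The
resulting map $\pi\colon X\to M$ is smooth, is homotopic to the
retraction, and is a local diffeomorphism off $A$.

\begin{prop}\label{fold}
A class $\xi$ lies in $\OO(M)$ if and only if $\pi^{*}\xi$ lies in
$\OO(X)$.
\end{prop}

\begin{proof}
Let $\xi=[\omega]$ and $\omega(v)>0$, with $v$ sutured. The
$\bd/\bd s$ component of $v$ vanishes on $A$, so after a $C^{0}$--small
change we may assume that it vanishes near $A$. Then $v$ lifts through
$\pi$ to a smooth, sutured field $\tilde v$ on $X$, given near $A$ by
$\tilde v(a,s)=v(a,\lambda(s))$. Since
$(\pi^{*}\omega)(\tilde v)=\omega(v)\circ\pi>0$, we have
$\pi^{*}\xi\in\OO(X)$.

Conversely, let $\pi^{*}\xi\in\OO(X)$. Lemmas~\ref{spin} and~\ref{taut}
give a smooth, taut foliation $\GG$ of $X$ with this class. Each
annulus of $A$ is $\pi_{1}$--injective in $M$ by Lemma~\ref{inj}, hence
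in $X$, which retracts onto $M$. Its two boundary circles lie on
different components of $\bd X$, so it is boundary incompressible and
cannot be isotoped into a leaf. By Theorem~\ref{RT}, we may assume that
all tangencies of $A$ with $\GG$ are saddles. Since $\bd A$ lies in
leaves, the number of these saddles is $-\chi(A)=0$. So $\GG$ is
transverse to $A$ and restricts to a foliation of $M$ with class
$(\pi^{*}\xi)|M=\xi$. By Lemma~\ref{smooth}, $\xi\in\OO(M)$.
\end{proof}

The preimages under $\pi^{*}$ of disjoint open polyhedral cones are
again disjoint open polyhedral cones. It is therefore enough to prove
Theorem~\ref{poly} for manifolds without annular sutures.

\section{The twisted double}\label{double}

We keep the hypotheses $(*)$ and assume that $\gamma$ is a possibly
empty union of tori. Then $R$ is a closed surface. Let
$h\colon R\to R$ be a hyperelliptic involution on each component. Thus
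$h$ preserves orientation and acts on $H^{1}(R)$ as $-1$. Let $\ol M$
be a copy of $M$ with the opposite orientation, and set
\[
N=M\cup W\cup\ol M,\qquad W=R\times[0,1],
\]
where $R\times\{0\}$ is attached to $M$ by the identity and
$R\times\{1\}$ is attached to $\ol M$ by $h$. This is an $h$--double in
the sense of~\cite{LMT}. It is compact, connected and oriented, and its
boundary consists of tori. We regard it as a sutured manifold with
$\tb N=\emptyset$. By Lemma~\ref{inj} and van Kampen's theorem, the
components of $R$ are $\pi_{1}$--injective in $N$. They have positive
genus, so $N\ne S^{1}\times S^{2}$.

The surface $R\subset N$ is transversely oriented, into $M$ along
$R_{-}$ and out of $M$ along $R_{+}$. Let $\rho\in H^{1}(N)$ be its
dual class. Since $R$ can be pushed off $M$, we have $\rho|M=0$. A loop
that crosses $M$ from $R_{-}$ to $R_{+}$ and returns through $\ol M$
shows that $\rho\ne0$.

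Because $h^{*}=-1$, a class $\xi$ on $M$ and the class $-\xi$ on
$\ol M$ induce the same class on $W$. By the Mayer--Vietoris sequence,
they have a common extension to $N$. Choosing rational extensions for a
rational basis, we get a rational linear map
\[
\sigma\colon H^{1}(M)\to H^{1}(N),\qquad
\sigma(\xi)|M=\xi,\quad\sigma(\xi)|\ol M=-\xi .
\]

\begin{theorem}\label{tangent}
A class $\xi$ lies in $\OO(M)$ if and only if
$\rho+\epsilon\sigma(\xi)$ lies in $\OO(N)$ for all sufficiently small
$\epsilon>0$.
\end{theorem}

A positive form $\Omega$ on $N$ is just a closed, nonsingular form
transverse to $\bd N$. We write $e(\Omega)$ for the Euler class of
$\ker\Omega$. Plane fields and surfaces are oriented by their
transverse orientations and the orientation of $N$. We use Thurston's
theorem in the following form~\cite[Theorems~2, 3 and~5]{Th}, where $x$
denotes his seminorm on $H_{2}(N,\bd N)$.

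\begin{theorem}[Thurston]\label{Th}
Let $N$ be a compact, connected, oriented $3$--manifold whose boundary
is a possibly empty union of tori. There are finitely many disjoint,
nonempty, open polyhedral cones $C_{j}\subseteq H^{1}(N)$ such that
$\OO(N)=\bigl(\bigcup_{j}C_{j}\bigr)\sm\{0\}$. Suppose that
$N\ne S^{1}\times S^{2}$, that $\Omega$ is a positive form with
$[\Omega]\in C_{j}$, and that $S$ is a closed, oriented surface whose
dual class lies in $\ol C_{j}$. Then
$\langle e(\Omega),[S]\rangle=-x([S])$.
\end{theorem}

These are the \emph{fibered cones}. If $N$ has a fiber of nonnegative
Euler characteristic, then $x=0$ and the only fibered cone is
$H^{1}(N)$.

Theorem~\ref{tangent} will follow from a gluing lemma and a cutting
lemma.

\begin{lemma}\label{glue}
Let $\xi\in\OO(M)$. For all sufficiently small $\epsilon>0$, the class
$\rho+\epsilon\sigma(\xi)$ contains a positive form $\Omega$ with
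$\langle e(\Omega),[R]\rangle=\chi(R)$.
\end{lemma}

\begin{proof}
Let $\xi=[\omega]$ and $\omega(v)>0$, with $v$ sutured. Place the pair
$(\omega,v)$ on $M$ and the pair $(-\omega,-v)$ on $\ol M$. On a
slightly larger product neighborhood of $W$, let $t$ be the interval
coordinate, with its sign chosen on each component so that $dt$ gives
the transverse orientation of $R$. Both vector fields cross $\bd W$ in
the direction of increasing $t$. They therefore extend to a smooth
field $w$ on $N$, tangent to $\bd N$, with $dt(w)>0$ on a neighborhood
$V$ of $W$.

On $M\sqcup\ol M$, any representative of $\sigma(\xi)$ differs from
$\pm\omega$ by the differential of a function. Extending that function
over $W$, we obtain a representative $\alpha$ that equals $\omega$ on
$M$ and $-\omega$ on $\ol M$. Represent $\rho$ by $\beta=b(t)\,dt$,
where on each component of $V$ the bump function $b\ge0$ has integral
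$1$ and is strictly positive on $W$.

Off $W$ we have $\alpha(w)>0$ and $\beta(w)\ge0$. On the compact set
$W$ we have $\beta(w)>0$. Hence $\Omega=\beta+\epsilon\alpha$ satisfies
$\Omega(w)>0$ for all small $\epsilon>0$. Since $w$ is positively
transverse both to $R$ and to $\ker\Omega$, projection along $w$
identifies the oriented bundles $TR$ and $(\ker\Omega)|R$. This gives
the Euler number.
\end{proof}

The saddle count in the next proof is Thurston's~\cite{Th}. It is
applied to the untwisted double in~\cite[Section~2]{CCnorm}.

\begin{lemma}\label{cut}
If $\Omega$ is a positive form on $N$ with
$\langle e(\Omega),[R]\rangle=\chi(R)$, then $[\Omega]|M\in\OO(M)$.
\end{lemma}

\begin{proof}
The foliation defined by $\Omega$ is taut by Lemma~\ref{taut}. By
Theorem~\ref{RT}, we may assume that each component of $R$ is a leaf or
has only saddle tangencies.

Suppose that a component $F$ is a leaf. By Lemma~\ref{taut}, cutting
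$N$ along $F$ gives $F\times[0,1]$, foliated by its levels. On any
other component of $R$ the height function has a maximum. This is a
tangency and is not a saddle, so that component is also a level. Then
$M$ is the region between two levels. As $R_{+}$ and $R_{-}$ are
nonempty, $M$ is a product, contrary to $(*)$.

So all tangencies are saddles. Say that the transverse orientations of
$R$ and $\ker\Omega$ agree at $p$ of them and disagree at $n$. The
line field $TR\cap\ker\Omega$ gives sections of $TR$ and of
$(\ker\Omega)|R$ that vanish only at the saddles. Summing their
indices,
\[
\chi(R)=-p-n,\qquad\langle e(\Omega),[R]\rangle=-p+n .
\]
Hence $n=0$. At each point of $R$ there is therefore a vector,
positively transverse to $R$, on which $\Omega$ is positive. Also,
$\Omega$ is nonsingular on $M$ and on $\gamma\subseteq\bd N$. A
partition of unity now gives a sutured field $v$ on $M$ with
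$\Omega(v)>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tangent}]
Lemma~\ref{glue} gives the ``only if'' part. For the converse, call
$C_{j}$ \emph{adjacent} if $\rho\in\ol C_{j}$. A segment
$\{\rho+\epsilon\sigma(\xi):0<\epsilon<\epsilon_{0}\}$ contained in
$\OO(N)$ is connected, so it lies in a single fibered cone, and that
cone is adjacent.

By Theorem~\ref{Th}, the number $\langle e(\Omega),[R]\rangle$ has the
same value, $-x([R])$, for all positive forms $\Omega$ with class in an
adjacent cone. Applying Lemma~\ref{glue} to one element of the nonempty
set $\OO(M)$, we find that this value is $\chi(R)$. So Lemma~\ref{cut}
applies to all of these forms. If $\rho+\epsilon\sigma(\xi)\in\OO(N)$
for all small $\epsilon>0$, it gives
\[
\epsilon\xi=(\rho+\epsilon\sigma(\xi))|M\in\OO(M),
\]
and hence $\xi\in\OO(M)$.
\end{proof}

\section{The foliation cones}\label{cones}

\begin{proof}[Proof of Theorem~\ref{poly}]
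By Section~\ref{annuli}, we may assume the hypotheses of
Section~\ref{double}. Write each adjacent fibered cone as
\[
C_{j}=\{\eta:\ell(\eta)>0\text{ for all }\ell\in\Lambda_{j}\},
\]
where $\Lambda_{j}$ is a finite set of rational linear functionals.
Each $\ell\in\Lambda_{j}$ has $\ell(\rho)\ge0$. Consequently
$\rho+\epsilon\sigma(\xi)$ lies in $C_{j}$ for all small $\epsilon>0$
exactly when $\xi$ belongs to
\[
U_{j}=\{\xi\in H^{1}(M):\ell(\sigma(\xi))>0\text{ for all }
\ell\in\Lambda_{j}\text{ with }\ell(\rho)=0\}.
\]
This is an open polyhedral cone, the preimage under $\sigma$ of the
open tangent cone to $\ol C_{j}$ at $\rho$. The $U_{j}$ are disjoint
because the $C_{j}$ are. Since $\rho\ne0$, the classes
$\rho+\epsilon\sigma(\xi)$ are nonzero for small $\epsilon$, and
Theorem~\ref{tangent} says that $\OO(M)=\bigcup_{j}U_{j}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{dictionary}, the foliated classes are the elements of
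$\OO(M)$. If $R=\emptyset$, Theorem~\ref{Th} describes this set. If
$R\ne\emptyset$, tautness makes both $R_{+}$ and $R_{-}$ nonempty, and
Theorem~\ref{poly} describes it. Discard any empty cones. A nonempty
cone $\{\ell_{1}>0,\dots,\ell_{k}>0\}$ is the interior of the closed,
convex, polyhedral cone $\{\ell_{1}\ge0,\dots,\ell_{k}\ge0\}$. These
closed cones are the ones required.

Suppose that $[\FF]$ is spanned by an integral class. After scaling,
integration of $\nu$ gives a map $M_{0}\to\R/\Z$ whose level sets have
the leaves as components. These leaves are thus closed in $M_{0}$, so
$\FF$ has depth one or, by Lemma~\ref{taut}, is a fibration.
Conversely, such a foliation fibers $M_{0}$ over a circle or an
interval. The measure $\nu$ descends to the base, so $[\nu]$ is a
multiple of an integral class.

Finally, two fibrations with the same ray are isotopic~\cite{Wa}. Two
taut, depth one foliations that have the same ray, and whose compact
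leaves are the components of $R$, are related by a continuous isotopy
that is smooth on $M_{0}$~\cite[Theorem~1.1]{CCiso}.
\end{proof}

\begin{rem}
The family of fibered cones is invariant under multiplication by $-1$,
while the examples in~\cite[Section~7]{CCcone} show that the family of
foliation cones need not be. The proof accounts for this difference:
the symmetry carries the fibered cones adjacent to $\rho$ to those
adjacent to $-\rho$.
\end{rem}

\begin{example}
Let $M=D\times S^{1}$, where $D$ is a polygon with $4k\ge8$ sides,
assigned cyclically to $R_{-},\gamma,R_{+},\gamma$. Here every
component of $R$ is an annulus, the situation addressed in the
correction to~\cite{CCcone}. The double along the sutures is
$X=P\times S^{1}$, with $P$ a sphere with $2k$ holes. The product of
the reflections of $P$ and $S^{1}$ restricts to a hyperelliptic
involution on each boundary torus. So the twisted double of $X$ is
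$\Sigma\times S^{1}$, with $\Sigma$ closed of genus $2k-1$. Its fibered
cones are the two half spaces of classes that are positive,
respectively negative, on the circle factor, and $\rho$ lies on their
common wall. Thus the foliation cones of $M$ are the two half lines in
$H^{1}(M)=\R$.
\end{example}

\end{document}
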